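\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\A}{\mathcal A}
\newcommand{\sX}{\mathsf X}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

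\title{A Short Proof of the Global Stability of the\\
Kolmogorov--Zakharov Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of J.~Wang's theorem that the spectrum
$\omega^{-7/6}$ is globally stable for the isotropic cubic wave kinetic
equation. The proof also covers his results on time-dependent forces
and on convergence to a stationary state.

A single convolution in the variable $\log\omega$ transforms the equation
into $\partial_tv=\fa\,\omega^{-1/3}(G(v)-v)$, where $\fa>0$ and $G$ is a
contraction near $0$ in a weighted $L^\infty$ space. Stability then
follows from the Duhamel formula for a scalar ODE.

The argument needs neither the fundamental solution of the linearized
equation nor an evolution operator with time-dependent coefficients.
The only external result is the Wiener--L\'evy theorem. The spectral
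condition on the linearized operator is proved by hand.
\end{abstract}

\tableofcontents

\section{Equation, spaces, and main results}
\subsection{Introduction}

Wave kinetic equations govern the mean intensity of the Fourier modes of a
weakly nonlinear dispersive system. Their Kolmogorov--Zakharov (KZ) spectra
are power laws that carry a constant flux across scales \cite{ZLF}.
For the cubic Schr\"odinger equation, the kinetic description was justified
by Deng and Hani \cite{DH}. Its isotropic form in three dimensions, with a
force $\phi$, is
\begin{equation}\label{eq:wke}
 \partial_tf=\C(f)+\phi,\qquad f(0)=f_0,
\end{equation}
where
\[
 \C(f)(\omega_1)=\iint_{\omega_2,\omega_3,\omega_4>0}
 W\big[(f_1+f_2)f_3f_4-(f_3+f_4)f_1f_2\big]\dd\omega_3\dd\omega_4 .
\]
Here $f_i=f(\omega_i)$, $\omega_2=\omega_3+\omega_4-\omega_1$ and
$W=\min_i\sqrt{\omega_i/\omega_1}$. We study the KZ spectrum of the
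inverse mass cascade,
\[
 f_M(\omega)=\omega^{-7/6}.
\]

Balk and Zakharov \cite{BZ} reduced the linear stability of KZ spectra to a
difference equation for the Mellin transform, and to the winding number of
its coefficient, the Mellin function. For $f_M$, Escobedo, Mischler and
Vel\'azquez solved this difference equation and estimated the fundamental
solution of the linearized problem \cite{EMV1}. They used it to construct
local singular solutions of the Uehling--Uhlenbeck equation \cite{EMV2}.
Collot, Dietert and Germain \cite{CDG} constructed forced stationary
solutions near $f_M$, and asked whether such solutions attract the
evolution. Costa, Krstulovic and Nazarenko \cite{CKN} studied the Mellin
function and compared its predictions with simulations.

Global nonlinear stability was proved by Wang \cite{Wang}, and the
theorems below are his, up to two small improvements. His proof starts
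from the bounds of \cite{EMV1,EMV2} on the fundamental solution and its
time derivative, which involve a numerically located zero of the Mellin
function. He then linearizes around two time-dependent multiples of $f_M$,
one at each end of the frequency range, and builds the corresponding
evolution operator by a parametrix series.

Our proof replaces these steps by two observations. First, the linearized
operator is conjugate to a small perturbation of multiplication by
$-\lambda$, where $\lambda=\fa\,\omega^{-1/3}$. The conjugation comes from
the logarithm of the difference equation of \cite{BZ,EMV1}. Its exact
solution is a singular kernel. We solve it only up to a small error, and
this can be done with an integrable kernel of compact support. Second,
\begin{equation}\label{eq:key}
 \int_0^t\lambda e^{-\lambda(t-s)}\dd s\le1
 \qquad\text{at every frequency.}
\end{equation}
Integrating in time \emph{before} taking the supremum in $\omega$ thus
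recovers the whole factor $\omega^{-1/3}$ lost by the collision operator.
The error of the conjugation and the nonlinear terms can then be treated
alike, as perturbations, and the linear part never has to depend on time.

\subsection{Weights and endpoint coefficients}

Fix $0<\delta<1/12$ and a smooth $\chi:(0,\infty)\to[0,1]$ that vanishes on
$(0,1]$ and equals $1$ on $[2,\infty)$. For $0<\theta\le\delta$, the space
$\Z_\theta$ consists of the functions
$f=a_0(1-\chi)f_M+a_\infty\chi f_M+h$ with finite norm
\[
 \norm f_{\Z_\theta}=|a_0|+|a_\infty|
 +\esssup_{\omega>0}\ \omega^{7/6}\max(\omega,\omega^{-1})^{\theta}|h(\omega)|.
\]
The numbers $a_0=a_0(f)$ and $a_\infty=a_\infty(f)$ are the limits of
$\omega^{7/6}f$ at $0$ and $\infty$. We write $\Z=\Z_\delta$.
Forces take values in the space $Y$ with norm
\[
 \norm\phi_Y=\esssup_{\omega>0}\
 \omega^{3/2}\max(\omega,\omega^{-1})^{2\delta}|\phi(\omega)|.
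\]
For strongly measurable $\phi:(0,\infty)\to Y$ we set
\[
 \norm\phi_{\mathcal P}=\sup_{t>0}\int_0^tk(t-s)\norm{\phi(s)}_Y\dd s,
 \qquad k(t)=\min(t^{-1+3\delta},t^{-1-3\delta}).
\]
Since $k$ is integrable, positive and decreasing,
$L^\infty((0,\infty);Y)\subset\mathcal P\subset L^1_{\rm loc}([0,\infty);Y)$.

\subsection{Solution class and the main results}

\begin{definition}
A global integral solution of \eqref{eq:wke} is a function $f$ such that,
for every compact interval $I\subset(0,\infty)$, the map $t\mapsto f(t)|_I$
is continuous from $[0,\infty)$ to $L^\infty(I)$ and
\[
 f(t)|_I=f_0|_I+\int_0^t\big(\C(f(s))+\phi(s)\big)\big|_I\dd s,\qquad t\ge0,
\]
with a Bochner integral in $L^\infty(I)$. In particular,
$f(t)\to f_0$ in $L^\infty(I)$ as $t\downarrow0$.
\end{definition}

There are constants $\varepsilon,R,C>0$, depending only on $\delta$ and
$\chi$, for which the following three statements hold.

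\begin{theorem}[Global stability]\label{thm:main}
Let $\phi=0$ and $\norm{f_0-f_M}_\Z\le\varepsilon$. Then \eqref{eq:wke} has
a global integral solution with
\[
 \sup_{t\ge0}\norm{f(t)-f_M}_\Z\le C\norm{f_0-f_M}_\Z .
\]
It is the only one with $\sup_{t\ge0}\norm{f(t)-f_M}_\Z\le R$.
\end{theorem}

\begin{theorem}[Stability under a force]\label{thm:force}
Let $\norm{f_0-f_M}_\Z+\norm\phi_{\mathcal P}\le\varepsilon$. Then
\eqref{eq:wke} has a global integral solution with
\[
 \sup_{t\ge0}\norm{f(t)-f_M}_\Z
 \le C\big(\norm{f_0-f_M}_\Z+\norm\phi_{\mathcal P}\big).
\]
It is the only one with $\sup_{t\ge0}\norm{f(t)-f_M}_\Z\le R$.
\end{theorem}

\begin{theorem}[Convergence]\label{thm:conv}
Suppose moreover that $\phi\in Y$ does not depend on time, and let
$b=a_\infty(f_0)$. There is exactly one $f_*$ with $\C(f_*)+\phi=0$,
$a_\infty(f_*)=b$ and $\norm{f_*-f_M}_\Z\le R$. For $0<\theta<\delta$,
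\begin{equation}\label{eq:rate}
 \norm{f(t)-f_*}_{\Z_\theta}
 \le C(1+t)^{-3\min(\delta-\theta,\,\delta/2)}\norm{f_0-f_*}_\Z .
\end{equation}
Furthermore, $\norm{f(t)-f_*}_\Z\to0$ as $t\to\infty$ if and only if
\begin{equation}\label{eq:tail}
 \lim_{\Omega\to\infty}\esssup_{\omega\ge\Omega}\
 \omega^{7/6+\delta}|f_0(\omega)-bf_M(\omega)|=0 .
\end{equation}
\end{theorem}

These statements contain Theorems 1.3--1.5 of \cite{Wang}. The force norm
there uses $t^{-1-\kappa}$ with $\kappa<3\delta$ for $t>1$, so it dominates
ours. The decay exponent there is $\beta\min(1,2(\delta-\theta)/\delta)$
with $\beta<3\delta/2$, while \eqref{eq:rate} corresponds to
$\beta=3\delta/2$. By uniqueness, $f_*$ is the stationary solution of
\cite{CDG} used in \cite{Wang}.

\subsection{Disclosure, organization, and notation}

\noindent\textbf{Disclosure.}
This paper was written by Claude, an AI system. No step relies on a
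computer calculation.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:input} passes to logarithmic variables and states the
external result. Section~\ref{sec:linear} constructs the conjugation, and
Section~\ref{sec:nonlinear} estimates the nonlinearity.
Sections~\ref{sec:contraction} and~\ref{sec:conv} prove the theorems. The
appendix proves the spectral condition, Proposition~\ref{prop:symbol}.

\medskip\noindent\textbf{Notation.}
Constants $C$ depend only on $\delta$ and $\chi$. Pointwise bounds and
limits in the frequency variable are understood up to null sets.

\section{Normalizations and the external result}\label{sec:input}

\subsection{Logarithmic variables}

As in \cite{EMV1,CDG}, we put $x=\log\omega$. Define
\[
 p(x)=e^{7x/6}f(e^x),\qquad \varphi(x)=e^{3x/2}\phi(e^x).
\]
Let $\sX_\theta$ be the space with norm
$\norm q_\theta=\norm{e^{\theta|x|}q}_{L^\infty(\R)}$, so that
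$\norm\phi_Y=\norm\varphi_{2\delta}$. Let $\sZ_\theta$ be the isometric
image of $\Z_\theta$ under $f\mapsto p$, and let $\sZ_\theta^0$ be its
subspace $\{a_\infty=0\}$. For all $x$ we have
$|p(x)-a_0|\le C\norm p_{\sZ_\theta}e^{\theta x}$ and
$|p(x)-a_\infty|\le C\norm p_{\sZ_\theta}e^{-\theta x}$. Using the first
bound when $x\le0$ and the second when $x\ge0$, we get
\begin{equation}\label{eq:osc}
 |p(x+y)-p(x)|\le C\norm p_{\sZ_\theta}\,e^{\theta|y|}e^{-\theta|x|}.
\end{equation}

The next lemma restates the locality of $f_M$ (see \cite{CDG}) and its
stationarity (see \cite{ZLF}). We include the proof.

\begin{lemma}\label{lem:mu}
There is a real measure $\mu$ on $\R^3$ with
\[
 \int e^{\delta(|y_1|+|y_2|+|y_3|)}\dd|\mu|<\infty,\qquad \mu(\R^3)=0,
\]
such that $\C(f)(e^x)=e^{-3x/2}\N(p)(x)$ for bounded $p$, where
\[
 \N(p)(x)=\int p(x+y_1)\,p(x+y_2)\,p(x+y_3)\dd\mu(y).
\]
\end{lemma}

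\begin{proof}
Rescale the frequencies so that $\omega_1=1$. Each of the four products
$\pm f_if_jf_l$ in $\C$ contributes to $\mu$ the image of
$\pm W(\omega_i\omega_j\omega_l)^{-7/6}\dd\omega_3\dd\omega_4$ under
$(\log\omega_i,\log\omega_j,\log\omega_l)$.

Put $m(\omega)=\omega^{-7/6}\max(\omega,\omega^{-1})^\delta$. Each product
contains $\omega_1=1$ or $\max(\omega_3,\omega_4)\ge1/2$, and $m$ is
bounded at that frequency. The other two frequencies, say $\omega_i$ and
$\omega_j$, can serve as integration variables, with Jacobian $1$. Since
$W\le\min(1,\omega_i)^{1/4}\min(1,\omega_j)^{1/4}$, the exponential moment
is at most
$C\big(\int_0^\infty\min(1,\omega)^{1/4}m(\omega)\dd\omega\big)^2$.
This is finite because $\delta<1/12$.

Finally, $\mu(\R^3)=\C(f_M)(1)$. Zakharov's involution
$(\omega_2,\omega_3,\omega_4)\mapsto(\omega_4,1,\omega_2)/\omega_3$
multiplies the area element by $\omega_3^{-3}$, the weight $W$ by
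$\omega_3^{-1/2}$, and the bracket in $\C(f_M)(1)$ by $-\omega_3^{7/2}$.
So this integral equals its negative.
\end{proof}

Equation \eqref{eq:wke} now reads
\begin{equation}\label{eq:p}
 \partial_tp=e^{-x/3}\big(\N(p)+\varphi\big).
\end{equation}

\subsection{Convolutions}

A measure $\nu$ on $\R$ acts on functions by
$(\nu q)(x)=\int q(x+y)\dd\nu(y)$. Products of measures are convolutions,
$\Id$ is the unit mass at $0$, and a kernel is identified with the measure
that has it as density. We write
\[
 \widehat\nu(z)=\int e^{-zy}\dd\nu(y),\qquad
 \dd\nu^\sharp(y)=e^{-y/3}\dd\nu(y).
\]
Then $(\nu_1\nu_2)^\sharp=\nu_1^\sharp\nu_2^\sharp$ and
\begin{equation}\label{eq:sharp}
 \nu\big(e^{-x/3}q\big)=e^{-x/3}\,\nu^\sharp q .
\end{equation}
The norm of $\nu$ as an operator on $\sX_\theta$ is at most
$\int e^{\theta|y|}\dd|\nu|$. Let
$\A=\mathbb C\,\Id\oplus L^1(e^{\delta|y|}\dd y)$ be the Banach algebra with
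norm $\int e^{\delta|y|}\dd|\nu|$, and let $\Exp$ be its exponential.

\begin{theorem}[Wiener--L\'evy; {\cite[\S18]{GRS}}, {\cite[Ch.~10]{Rudin}}]
\label{thm:WL}
Let $\nu\in\Id+L^1(e^{\delta|y|}\dd y)$ be real. The spectrum of $\nu$ in
$\A$ is $\{1\}\cup\{\widehat\nu(z):|\re z|\le\delta\}$. If this set does not
meet $(-\infty,0]$, then $\nu=\Exp\ell$ for a real
$\ell\in L^1(e^{\delta|y|}\dd y)$, namely the principal logarithm
$\ell=\int_0^1(\nu-\Id)\big(\Id+s(\nu-\Id)\big)^{-1}\dd s$.
\end{theorem}

\section{The linear operator}\label{sec:linear}

The derivative of $\N$ at $p=1$ is the sum $\Lambda$ of the three marginals
of $\mu$. The frequency $\omega_1$ produces an atom at $0$, and the other
frequencies produce densities. As $\mu(\R^3)=0$,
\[
 \Lambda=-\fa\,\Id+K,\qquad K\in L^1(e^{\delta|y|}\dd y),\qquad
 \fa=\int K .
\]
The Mellin function is $\widehat\Lambda$. To divide out its zero at $z=0$,
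put
\[
 J(y)=\ind_{y>0}\int_y^\infty K-\ind_{y<0}\int_{-\infty}^yK,\qquad
 H=J-\Lambda,\qquad M=\Id-e^{-y}\ind_{y>0}.
\]
All three belong to $\A$, and Fubini's theorem gives
\begin{equation}\label{eq:H}
 \widehat H(z)=(z+1)\int K(y)\frac{1-e^{-zy}}z\dd y
 =-\frac{z+1}{z}\,\widehat\Lambda(z),\qquad \widehat M(z)=\frac z{z+1}.
\end{equation}
Hence $\Lambda=-HM$. The following inequality is proved in the appendix.

\begin{proposition}\label{prop:symbol}
If $|\re z|\le\delta$, then $\re\widehat H(z)\ge1/5$.
\end{proposition}

Letting $\operatorname{Im}z\to\infty$ shows that $\fa\ge1/5$. We can now
construct the conjugation.

\begin{proposition}\label{prop:T}
There are real $T,E\in\A$ with
\begin{equation}\label{eq:conj}
 T^\sharp\Lambda=-\fa\,(\Id-E)\,T,\qquad \norm E_\A\le\tfrac14,
\end{equation}
and with the following properties.
\begin{enumerate}
\item[(i)] $T:\sZ_\theta^0\to\sX_\theta$ is an isomorphism, with bounds
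uniform in $\theta\in[\delta/2,\delta]$.
\item[(ii)] $T$ has a convolution inverse $T^{-1}$, and $e^{-\theta y}$ is
integrable for $|T|$ and $|T^{-1}|$ for every $\theta>0$.
\item[(iii)] $T^\sharp$ is an isomorphism of $\sX_\theta$, with bounds
uniform in $\theta\in[0,2\delta]$.
\end{enumerate}
\end{proposition}

\begin{proof}
On the strip $|\re z|\le\delta$, both $\widehat H$ and
$\widehat{M^\sharp}(z)=(z+\frac13)/(z+\frac43)$ have positive real part.
Their product therefore avoids $(-\infty,0]$, and Theorem~\ref{thm:WL}
gives
\[
 HM^\sharp=\fa\Exp\ell,\qquad \ell\in L^1(e^{\delta|y|}\dd y).
\]
Let $\ell_1=\ell\,\ind_{1/L<|y|<L}$, with $L$ so large that
$\norm{\ell-\ell_1}_\A\le1/5$. Define
\[
 g(y)=\frac{\ell_1(y)}{1-e^{-y/3}},\qquad T=\Exp(g)\,M,\qquad
 E=\Id-\Exp(\ell-\ell_1).
\]
Because $\ell_1$ vanishes near $0$, the kernel $g$ is integrable. It has
compact support and satisfies $g-g^\sharp=\ell_1$. Thus
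\[
 T^\sharp\Lambda=-\Exp(g^\sharp)\,M^\sharp HM
 =-\fa\Exp(g^\sharp+\ell)\,M=-\fa\Exp(\ell-\ell_1)\,T .
\]
Also $\norm E_\A\le e^{1/5}-1<1/4$. This proves \eqref{eq:conj}.

The measures $\Exp(\pm g)$ and $\Exp(\pm g^\sharp)$ have all exponential
moments, so it suffices to check (i)--(iii) for $M$. Its inverse is
$M^{-1}=\Id+\ind_{y>0}$, and $(M^\sharp)^{-1}=\Id+e^{-y/3}\ind_{y>0}$.
This gives (ii) and (iii). For (i), write
\[
 Mu(x)=\int_0^\infty e^{-y}\big(u(x)-u(x+y)\big)\dd y,\qquad
 M^{-1}q(x)=q(x)+\int_x^\infty q .
\]
The first operator maps $\sZ_\theta^0$ to $\sX_\theta$ by \eqref{eq:osc}.
The second maps $\sX_\theta$ to $\sZ_\theta^0$, with
$a_0(M^{-1}q)=\int_\R q$.
\end{proof}

\section{The nonlinear estimate}\label{sec:nonlinear}

For $b\in\R$ and $v\in\sX_\delta$, define
\[
 G_b(v)=v+\fa^{-1}T^\sharp\N(b+T^{-1}v).
\]
Since $\N$ vanishes on constants, $G_b(0)=0$.

\begin{lemma}\label{lem:G}
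There is $\rho>0$ such that, if $|b-1|$, $\norm v_\delta$ and
$\norm{v'}_\delta$ are at most $\rho$, then
\[
 \norm{G_b(v)-G_b(v')}_\theta\le\tfrac12\norm{v-v'}_\theta,
 \qquad \delta/2\le\theta\le\delta .
\]
\end{lemma}

\begin{proof}
Let $p_1,p_2,p_3\in\sZ_\theta$. Using $\mu(\R^3)=0$, and then
\eqref{eq:osc} for one factor at a time, we get
\[
 \Big|\int\prod_ip_i(x+y_i)\dd\mu\Big|
 =\Big|\int\Big(\prod_ip_i(x+y_i)-\prod_ip_i(x)\Big)\dd\mu\Big|
 \le Ce^{-\theta|x|}\prod_i\norm{p_i}_{\sZ_\theta}.
\]
So $\N:\sZ_\theta\to\sX_\theta$ is a bounded cubic map. For $p$ near $1$,
its derivative at $p$ differs from $\Lambda$ by at most
$C\norm{p-1}_{\sZ_\theta}$ in operator norm. By \eqref{eq:conj},
\[
 G_b(v)=Ev+\fa^{-1}T^\sharp\big[\N(b+u)-\Lambda u\big],\qquad u=T^{-1}v .
\]
The Lipschitz constant of $G_b$ is therefore at most $\frac14+C\rho$.
\end{proof}

\section{Global contraction and proof of the stability theorems}
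\label{sec:contraction}

Theorem~\ref{thm:main} is the case $\phi=0$ of Theorem~\ref{thm:force}.

Call a path $t\mapsto q(t)$ \emph{admissible} in one of our spaces if it is
bounded in that space and continuous with values in $L^\infty(I)$ for every
compact $I\subset\R$. The maps $T$, $T^{-1}$, $\N$ and $G_b$ send
admissible paths to admissible paths. Indeed, continuity is clear when the
measures involved are cut off to a compact set, and the error made by the
cutoff is small on $I$, uniformly in $t$.

\begin{proof}[Proof of Theorem~\ref{thm:force}]
Put
\[
 b=a_\infty(f_0),\qquad v_0=T(p_0-b),\qquad
 \lambda(x)=\fa e^{-x/3},\qquad \psi=\fa^{-1}T^\sharp\varphi .
\]

\emph{Step 1: the equation for $v$.}
Let $f$ be a global integral solution that is bounded in $\Z$. Then $\N(p)$
is bounded, so \eqref{eq:p} gives, for each fixed $t$,
\begin{equation}\label{eq:incr}
 p(t,x)-p_0(x)=O(e^{-x/3}).
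\end{equation}
Hence $a_\infty(f(t))=b$, as observed in \cite{Wang}. Thus $p-b$ is
admissible in $\sZ_\delta^0$, and $v=T(p-b)$ is admissible in $\sX_\delta$.

In the integrated form of \eqref{eq:p}, the functions $p(t)-b$ and $p_0-b$
are $O(e^{-\delta x})$. The integrand is $O(e^{-x/3})$, with a constant that
is locally integrable in time. By Proposition~\ref{prop:T}(ii), we may
apply $T$ and use Fubini's theorem. With \eqref{eq:sharp}, this gives
\[
 v(t)=v_0+\int_0^t\lambda\,\big(G_b(v(s))-v(s)+\psi(s)\big)\dd s .
\]
Conversely, if an admissible $v$ satisfies this identity, then applying
$T^{-1}$ in the same way shows that $p=b+T^{-1}v$ defines a global integral
solution. Since $\lambda$ is bounded on compact intervals, the identity is
equivalent to
\begin{equation}\label{eq:duhamel}
 v(t)=e^{-\lambda t}v_0
 +\int_0^t\lambda e^{-\lambda(t-s)}\big(G_b(v(s))+\psi(s)\big)\dd s .
\end{equation}

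\emph{Step 2: the fixed point.}
Let $\eta=\norm{f_0-f_M}_\Z+\norm\phi_{\mathcal P}\le\varepsilon$, so that
$|b-1|+\norm{v_0}_\delta\le C\eta$. Since
$e^{-\delta|x|}=\min_\pm(\lambda/\fa)^{\pm3\delta}$, we have
$\lambda e^{-\lambda t}e^{-\delta|x|}\le Ck(t)$. The contribution of $\psi$
to \eqref{eq:duhamel} therefore has $\sX_\delta$ norm at most
\[
 C\int_0^tk(t-s)\norm{\psi(s)}_{2\delta}\dd s\le C\eta .
\]
The admissible paths with $\sup_t\norm{v(t)}_\delta\le\rho$ form a complete
metric space for the distance $\sup_t\norm{v(t)-v'(t)}_\delta$. By
\eqref{eq:key} and Lemma~\ref{lem:G}, the right side of \eqref{eq:duhamel}
is $\frac12$-Lipschitz on this space. It is an admissible path, with norm
at most $C\eta+\frac12\sup_t\norm{v(t)}_\delta$. For small $\varepsilon$
there is thus a unique fixed point, and
$\sup_t\norm{v(t)}_\delta\le2C\eta$. Returning to $p=b+T^{-1}v$ proves
existence and the stability estimate.

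For uniqueness, choose $R$ so that $\norm{f-f_M}_\Z\le R$ implies
$\norm{T(p-a_\infty(f))}_\delta\le\rho$, and decrease $\varepsilon$ so that
the solution just found stays in this ball. By Step~1, every global
integral solution in the ball gives the same fixed point.
\end{proof}

\section{Convergence to a stationary solution}\label{sec:conv}

The treatment of condition \eqref{eq:tail} follows the outline of
\cite[Section~8]{Wang}.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Since $T^\sharp$ is injective, $p_*=b+T^{-1}v_*$ is stationary exactly when
$v_*=G_b(v_*)+\psi$. By Lemma~\ref{lem:G}, this equation has a unique
solution with $\norm{v_*}_\delta\le\rho$, and
$\norm{v_*}_\delta\le2\norm\psi_\delta$. This gives $f_*$.

The constant path $v_*$ satisfies \eqref{eq:duhamel} with datum $v_*$.
Hence $w=v-v_*$ obeys, for $\delta/2\le\theta\le\delta$,
\begin{equation}\label{eq:w}
 e^{\theta|x|}|w(t,x)|\le e^{-\lambda t}e^{\theta|x|}|w_0(x)|
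 +\frac12\int_0^t\lambda e^{-\lambda(t-s)}\norm{w(s)}_\theta\dd s .
\end{equation}

\emph{The rate.}
Let $\alpha=3(\delta-\theta)<1/8$. Since
$e^{-(\delta-\theta)|x|}\le\min(1,(\lambda/\fa)^\alpha)$, the first term on
the right of \eqref{eq:w} is at most $C(1+t)^{-\alpha}\norm{w_0}_\delta$.
Chebyshev's inequality for an increasing and a decreasing function,
together with \eqref{eq:key}, gives
\[
 \int_0^t\lambda e^{-\lambda(t-s)}(1+s)^{-\alpha}\dd s
 \le\frac1t\int_0^t(1+s)^{-\alpha}\dd s\le\frac87(1+t)^{-\alpha}.
\]
So $D=\sup_{t\le t_1}(1+t)^\alpha\norm{w(t)}_\theta$ satisfies
$D\le C\norm{w_0}_\delta+\frac47D$ for every finite $t_1$. This proves
\eqref{eq:rate} for $\theta\ge\delta/2$. Smaller $\theta$ give smaller
norms.

\emph{The tail condition.}
Call $q$ \emph{thin} if $e^{\delta x}q(x)$ is bounded and tends to $0$ as
$x\to+\infty$. Condition \eqref{eq:tail} says that $p_0-b$ is thin. By
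dominated convergence, $T$, $T^{-1}$, $T^\sharp$ and $u\mapsto\N(b+u)$
preserve thinness. Thin functions form a closed subspace of $\sX_\delta$,
and it contains $\psi\in\sX_{2\delta}$. Hence $v_*$, which is a limit of
iterates starting from $0$, is thin. So is $p_*-b$.

With \eqref{eq:incr}, this shows that for every $t$
\[
 \limsup_{x\to+\infty}e^{\delta x}|p_0-b|
 =\limsup_{x\to+\infty}e^{\delta x}|p(t)-p_*|\le\norm{f(t)-f_*}_\Z .
\]
Thus \eqref{eq:tail} is necessary for convergence in $\Z$.

Conversely, assume \eqref{eq:tail}. Then $w_0$ is thin. Since
$e^{-\lambda t}\to0$ uniformly on each half-line $x\le x_0$, we get
$\norm{e^{-\lambda t}w_0}_\delta\to0$. For $s\le t_1<t$ we have
$\lambda e^{-\lambda(t-s)}\le(t-t_1)^{-1}$. So \eqref{eq:w} with
$\theta=\delta$ gives
\[
 \limsup_{t\to\infty}\norm{w(t)}_\delta
 \le\tfrac12\sup_{s\ge t_1}\norm{w(s)}_\delta .
\]
Letting $t_1\to\infty$ shows that the left side is zero.
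\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:symbol}}

The kernel $K$ is nonnegative apart from a small tail at $-\infty$. We
remove this tail explicitly and use positivity for the rest. Related
formulas for $K$ and $\widehat\Lambda$ appear in \cite{EMV1,CKN}.

\paragraph{Step 1: the kernel.}
Let $n(s)=s^{-7/6}$ and take $\omega_1=1$. In the linearization of $\C$,
collect the terms in which the perturbation sits at $\omega_2=r$, and those
in which it sits at $\omega_3=r$ or $\omega_4=r$. With
$W=\min(1,r,s)^{1/2}$ and $s'=s+|1-r|$, this gives
\begin{align*}
 r^{1/6}K(\log r)={}&2\int_0^{(1+r)/2}W
   \big[n(s)n(1+r-s)-n(s)-n(1+r-s)\big]\dd s\\
 &+2\int_0^\infty W\big[n(s)n(s')+\sgn(r-1)\big(n(s)-n(s')\big)\big]\dd s .
\end{align*}
From now on $0<r<1$. Put $K_L(r)=K(\log r)$, $K_R(r)=K(-\log r)$, and
\begin{gather*}
 N(r)=\int_r^1n=6(r^{-1/6}-1),\\
 Q(r)=\int_r^{(1+r)/2}n(s)n(1+r-s)\dd s
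   +\int_r^\infty n(s)n(s+1-r)\dd s-2N(r).
\end{gather*}
Split the integrals for $K$ at the point where $W$ becomes constant. With
$n_\pm=n(1\pm r\tau)$, we find
\begin{align*}
 K_L&=2r^{1/6}\int_0^1(1-\tau)^{-2/3}(n_-+n_+-2)\dd\tau
   +2r^{4/3}\int_0^1(1-\tau)^{1/2}(n_--n_+)\dd\tau+2r^{1/3}Q,\\
 K_R&=2r^{4/3}\int_0^1\big[(1-\tau)^{-2/3}-(1-\tau)^{1/2}\big](n_-+n_+)\dd\tau
   +2r^{3/2}(Q+2N).
\end{align*}
Expanding $n_\pm$ in binomial series gives
\begin{align}
 K_L&=4\sum_{j\ge2\text{ even}}A_jr^{j+1/6}
   +4\sum_{j\text{ odd}}B_jr^{j+4/3}+2r^{1/3}Q,\label{eq:KL}\\
 K_R&=4\sum_{j\ge0\text{ even}}(A_j-B_j)r^{j+4/3}
   +24(r^{4/3}-r^{3/2})+2r^{3/2}Q.\label{eq:KR}
\end{align}
Here $A_j=(7/6)_j/(1/3)_{j+1}$ and $B_j=(7/6)_j/(3/2)_{j+1}$, where
$(a)_j=a(a+1)\cdots(a+j-1)$. Both sequences are positive and decreasing,
and
\begin{equation}\label{eq:AB}
 \frac{B_j}{A_j}\le\frac1{3j+9/2},\qquad
 A_0-B_0=\frac73,\quad B_1=\frac{14}{45},\quad
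 A_2=\frac{39}{16},\quad B_2=\frac{26}{135}.
\end{equation}

\paragraph{Step 2: bounds for $Q$.}
We claim that
\begin{equation}\label{eq:Q}
 -0.24\le Q(r)\le\frac{2r^2N(r)}{1-r^2}-\max(0,\,0.15-0.2r).
\end{equation}
The substitutions $t=s/(1+r-s)$ and $t=s/(s+1-r)$ give
\[
 Q(r)=\int_r^1t^{-7/6}
 \left[\frac{(1+t)^{1/3}}{(1+r)^{4/3}}
      +\frac{(1-t)^{1/3}}{(1-r)^{4/3}}-2\right]\dd t .
\]
For $0<\alpha<1$, the function $d_\alpha(t)=2-(1+t)^\alpha-(1-t)^\alpha$
is an even power series with nonnegative coefficients.

By the weighted AM--GM inequality,
$a^{1/3}c^{-4/3}\ge\frac73a^{1/7}-\frac43c$ for $a,c>0$. So the bracket is
at least $-\frac73d_{1/7}(t)$. The first term of $d_{1/7}$ is
$\frac6{49}t^2$. The other terms have total integral
$2-\frac74\,2^{1/7}-\frac2{49}<0.0272$ over $(0,1)$, because
$2^{1/7}>1.104$. For $j\ge4$, the weight $t^{-7/6}$ multiplies
$\int_0^1t^j\dd t$ by at most $\frac{30}{23}$. Hence
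\[
 Q\ge-\tfrac73\big(\tfrac6{49}\cdot\tfrac6{11}
   +\tfrac{30}{23}\cdot0.0272\big)>-0.24 .
\]

For the upper bound, put $t=r+(1-r)\tau$. Then
$\frac{1-t}{1-r}=1-\tau$ and $\frac{1+t}{1+r}\le1+\tau$, so the bracket is
at most $\frac{2r^2}{1-r^2}-\frac{d_{1/3}(\tau)}{1-r}$. Thus
\[
 Q\le\frac{2r^2N}{1-r^2}-\int_0^1t^{-7/6}d_{1/3}(\tau)\dd\tau .
\]
The last integral is nonnegative. We have
$d_{1/3}(\tau)\ge e_2\tau^2+e_4\tau^4+e_6\tau^6$ with
$(e_2,e_4,e_6)=(\frac29,\frac{20}{243},\frac{308}{6561})$. By convexity,
$t^{-7/6}\ge\tau^{-7/6}-\frac76r(1-\tau)\tau^{-13/6}$. So the integral is
also at least
\[
 \sum_{j=2,4,6}\frac{e_j}{j-1/6}\Big(1-\frac{7r}{6j-7}\Big)\ge0.15-0.2r .
\]
This proves \eqref{eq:Q}. Since $N\le(1-r)/r$, it also follows that
$Q\le2r$.

\paragraph{Step 3: reduction to one real integral.}
By \eqref{eq:KL}, \eqref{eq:KR} and \eqref{eq:Q},
\[
 K_+(y):=K(y)+0.48\,e^{y/3}\ind_{y<0}\ge0 .
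\]
Define $J_+$ from $K_+$ as $J$ was defined from $K$, and let
$\Phi(z)=\int K_+(y)\frac{1-e^{-zy}}z\dd y$. By \eqref{eq:H},
\begin{equation}\label{eq:split}
 \widehat H(z)=(z+1)\Phi(z)+1.44\,\frac{z+1}{1/3-z},\qquad
 (z+1)\Phi(z)=\int K_+-\int(K_+-J_+)e^{-zy}\dd y .
\end{equation}

We check that $K_+\ge J_+$. For $y<0$ this holds because $J_+\le0$. For
$y=-\log r>0$, the difference is $K_R(r)-\int_0^rK_R(s)\dd s/s$, and this
operation multiplies $r^\gamma$ by $1-1/\gamma$. Keep the terms $j=0,2$ in
\eqref{eq:KR} and use $-0.24\le Q\le2r$. The difference is at least
\[
 \tfrac{25}3r^{4/3}-8.48\,r^{3/2}-1.6\,r^{5/2}+6\,r^{10/3}
 \ge r^{3/2}(1.2-3r+6r^2)>0,
\]
where we used $r^{-1/6}\ge(7-r)/6$.

Let $\sigma=\re z$, with $|\sigma|\le\delta<1/12$. The second identity in
\eqref{eq:split} now gives $\re[(z+1)\Phi(z)]\ge(\sigma+1)\Phi(\sigma)$.
Since $K_+\ge0$, the function $\Phi$ decreases on the real axis. Also
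$\re\frac{z+1}{1/3-z}=-1+\re\frac{4/3}{1/3-z}>-1$. It therefore suffices
to prove
\begin{equation}\label{eq:goal}
 \Phi(1/12)\ge1.8,
\end{equation}
for then $\re\widehat H\ge\frac{11}{12}\cdot1.8-1.44=0.21$.

\paragraph{Step 4: proof of \eqref{eq:goal}.}
Write $\langle F\rangle=12\int_0^1(1-r^{1/12})F(r)\dd r/r$. This is a
positive functional, and
\[
 \langle r^\gamma\rangle=\frac1{\gamma(\gamma+1/12)},\qquad
 \Phi(1/12)=\big\langle K_R-r^{-1/12}K_L-0.48\,r^{1/4}\big\rangle .
\]
Group the series in \eqref{eq:KL} and \eqref{eq:KR} into the blocks
\[
 4\big[(A_j-B_j)r^{j+4/3}-A_{j+2}r^{j+25/12}-B_{j+1}r^{j+9/4}\big],
 \qquad j=0,2,4,\dots
\]
Each block with $j\ge2$ contributes a nonnegative amount. Indeed, by
monotonicity of the coefficients and \eqref{eq:AB},
\[
 \frac{A_{j+2}+B_{j+1}}{A_j-B_j}\le\frac{A_j+B_j}{A_j-B_j}
 \le\frac{j+11/6}{j+7/6}\le\frac{j+25/12}{j+4/3}
 \le\frac{\langle r^{j+4/3}\rangle}{\langle r^{j+25/12}\rangle}.
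\]
The block $j=0$ is
$\frac{28}3r^{4/3}-\frac{39}4r^{25/12}-\frac{56}{45}r^{9/4}$.
For the terms containing $Q$, use \eqref{eq:Q} and $1-r^{5/4}\le1-r^2$:
\[
 -2(r^{1/4}-r^{3/2})Q\ge-24(r^{25/12}-r^{9/4})
 +0.3\,(r^{1/4}-r^{3/2})-0.4\,r^{5/4}.
\]
Adding the remaining terms $24(r^{4/3}-r^{3/2})-0.48\,r^{1/4}$, we obtain
\begin{align*}
 \Phi(1/12)&\ge\big\langle\tfrac{100}3r^{4/3}-24.3\,r^{3/2}
  -\tfrac{135}4r^{25/12}+\tfrac{1024}{45}r^{9/4}
  -0.18\,r^{1/4}-0.4\,r^{5/4}\big\rangle\\
 &\ge17.64-10.24-7.48+4.33-2.16-0.24=1.85 .
\end{align*}
This proves \eqref{eq:goal}, and with it Proposition~\ref{prop:symbol}.
\qed

\end{document}
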